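# Strategic Arrivals to a Queue with General Service Times, and the Fluid and Diffusion Limits of their Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the game in which a finite population of customers choose when to join a single-server queue with general service times, trading waiting against tardiness. In a symmetric equilibrium the system is a $\Delta_{(i)}/GI/1$ queue whose arrival distribution is determined by the game. We show that the equilibrium cost is the value of a convex program, and that the Nash equilibrium is unique except in two explicit cases. We then determine the behavior of the equilibrium for a large population $n$. In the concert queueing game, the equilibrium converges to the fluid equilibrium whenever the mean service time is finite. If the variance is finite and positive, the cost equals the value of a newsvendor problem up to an error that tends to zero. The total variation distance to the fluid equilibrium is then asymptotic to an explicit multiple of $n^{-1/2}$. With a closing time and critical load, the equilibrium converges to a game played against a diffusion, whose solution is a reflected process driven by the mean of its own regulator. Without tardiness costs and below critical load, the equilibrium wait is asymptotic to the Pollaczek–Khinchine value.

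## 1 Introduction

Customers of a box office, a bank or a boarding gate decide for themselves when to arrive. An early arrival is served sooner but may wait longer, and the wait depends on what everyone else does. The arrival process is then the outcome of a game. Glazer and Hassin [9] introduced such a game for a facility with opening and closing times. The *concert queueing game* of Jain, Juneja and Shimkin [13] adds a cost for late service. Its fluid version has a simple solution, in which arrivals are uniformly distributed.

Honnappa, Jain and Ward [12] introduced the $\Delta_{(i)}/GI/1$ queue in order to go beyond this fluid solution. They proved fluid and diffusion limits for a *given* arrival distribution. They left open whether the fluid equilibrium approximates that of the finite game, and they proposed to develop a game theory at the diffusion scale. Limit theorems for a given distribution do not settle these questions. The equilibrium distribution changes with the population size, and it is defined by an indifference condition that involves the transient waiting time at every instant.

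In this paper we answer both questions for unobservable queues with general service times. Let each customer face $n$ opponents, let the mean service time be one, and let the waiting and tardiness costs be $\alpha$ and $\beta$, with $\alpha+\beta=1$. Our starting point is a minimax formula, which expresses the equilibrium cost $c_n$ as the value of a convex program (Theorem 1). We also classify all equilibria, symmetric or not. There is exactly one, apart from two explicit exceptions (Theorem 2).

For the concert game with service variance $0<\sigma^2<\infty$, we prove that

$$c_n=\min_t\Big\{\mathbb E(\nu_1+\dots+\nu_n-t)^++\beta t\Big\}+o(1),$$

where the $\nu_i$ are the service times (Theorem 3). The cost is of order $n$, and this formula determines it to within a vanishing fraction of one service time. We also obtain the fluid limit, its exact rate, and the shape of the correction (Corollary 2 and Theorem 4).

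When a closing time makes the queue critically loaded, the diffusion scale carries a game of its own. We prove that this game has a unique solution and that the finite equilibria converge to it (Theorem 5). Finally, we identify the asymptotic equilibrium wait in the Glazer–Hassin game in each of its three regimes (Theorem 6).

The paper proceeds as follows. Section 2 describes the game and collects some basic estimates. Section 3 treats the finite game. Sections 4 and 5 develop the fluid and diffusion approximations, and Section 6 describes the operating regimes. Section 7 gives examples and Section 8 concludes. The more technical proofs are in the Appendix.

### 1.1 Related Literature

Fluid models of arrival timing go back to Vickrey [18], and the stochastic literature is surveyed in [11]. The closest work is that of Juneja and Shimkin [15]. For exponential service times, they proved that the equilibrium is unique and symmetric and that it converges to the fluid equilibrium; see also [10].

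For general service times, Breinbjerg [7] constructed a symmetric equilibrium in a closely related model and showed that there is at most one. A discrete-time version is treated in [17]. We therefore do not regard the existence and uniqueness of the *symmetric* equilibrium as new. We include a short proof, which uses the customary search over the value of the equilibrium cost. To our knowledge, the minimax formula, the classification of all equilibria, and the fluid limit for general service times are new. So are the second-order limits, even for exponential service.

Two of our limit objects have appeared elsewhere. Quantile solutions of newsvendor type arise in fluid models in which the total demand is assumed to be random [1, 14]. We show that such a solution emerges from the service time fluctuations of the discrete queue. The equation in Theorem 5, in the case of Brownian noise and no tardiness cost, is the critical McKean–Vlasov equation of Baker, Hambly and Jettkant [3], who obtained it from a system of interacting particles. Critical scalings of the $\Delta_{(i)}/GI/1$ queue with a prescribed arrival distribution are studied in [5].

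## 2 Preliminaries

**Notations.** We write $x^+=\max(x,0)$, and $\|\cdot\|$ is the supremum norm on $[0,1]$. Weak convergence in $D[0,1]$ is denoted by $\Rightarrow$. The variable $\xi$ is standard normal, with density $\varphi$ and distribution function $\Phi$. The processes $W$ and $W^0$ are a standard Brownian motion and an independent Brownian bridge. A hat indicates diffusion scaling.

### 2.1 The Queueing Game

A single first-come-first-served server opens at time $0$ and works until everyone has been served. Service times are i.i.d. copies of a variable $\nu>0$ with $\mathbb E\nu=1$, independent of the arrival times. Put $m_2=\mathbb E\nu^2$, $\sigma^2=m_2-1$ and $d=\operatorname{ess\,sup}\nu$. These may be infinite unless stated otherwise. We do not rescale time; dividing it by $n$ gives the accelerated system of [12].

Customers independently choose arrival times in $\mathcal T=\{t\in\mathbb R:t\le T\}$, where $T\in(0,\infty]$ is the closing time. They may queue before the opening, and ties are broken uniformly at random. A customer who arrives at $t$ and begins service at $B$ pays

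$$\alpha(B-t)+\beta B=B-\alpha t,\qquad \alpha\in(0,1],\quad\beta=1-\alpha .$$

We assume that $\beta>0$ or $T<\infty$. The concert game has $T=\infty$, and the Glazer–Hassin game has $\beta=0$.

Each customer faces $N$ opponents. In the *fixed* model $N=n\ge1$, so there are $n+1$ players. In the *Poisson* model $N$ is Poisson with mean $n$, and only symmetric equilibria are considered. All results apply to both models unless stated otherwise.

For customers with arrival times $\tau_i$ and service times $\nu_i$, define

$$A(t)=\sum_i\nu_i\mathbf 1_{\{\tau_i<t\}},\qquad I(t)=\sup_{s\le t}\,(s-A(s))^+,\qquad R(t)=\sup_{s\le t}\{A(t)-A(s)-(t-s)\}.$$

The idle time $I$ is nondecreasing and 1-Lipschitz, and it vanishes for $t\le0$. The process $R$ is the workload of a server that is always open. An additional customer who arrives at $t$ and wins all ties begins service at

$$B(t)=A(t)+I(t)=\max\{A(t),\,t+R(t)\},$$

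after waiting $Z(t)=B(t)-t$. In particular,

$$\max\{A(t),t\}\le B(t)\le\max\{A(t),t\}+R(t), \tag{1}$$

and

$$B(t)=\max\{B(a),t\}\quad\text{if nobody arrives in }[a,t). \tag{2}$$

Let $U_i$ be i.i.d. uniform on $(0,1)$, and set

$$S(p)=\sum_{i\le N}\nu_i\mathbf 1_{\{U_i\le p\}},\qquad 0\le p\le1 .$$

Suppose the opponents use a continuous distribution function $F$. We realize their arrival times as $F^{-1}(U_i)$, so that $A=S\circ F$ except at arrival epochs. The expected cost of arriving at $t$ is

$$C_F(t)=nF(t)-\alpha t+\mathbb E I_F(t),\qquad I_F(t)=\sup_{s\le t}\,(s-S(F(s)))^+ . \tag{3}$$

We also use (3) when $F(\infty)<1$, in which case some opponents never arrive. The function $C_F$ is continuous and is at least $\max(-\alpha t,\beta t)$. By (2), it is convex on every interval on which $F$ is constant.

A symmetric equilibrium has no atoms, because arriving just before an atom is strictly better than joining it. Hence $F$ is a symmetric equilibrium with cost $c$ if and only if it is a continuous distribution on $\mathcal T$ and

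$$C_F\ge c\ \text{ on }\mathcal T,\qquad C_F=c\ \text{ on }\operatorname{supp}F. \tag{4}$$

### 2.2 Basic results

The two lemmas below are proved in the Appendix.

**Lemma 1.** (i) *Adding a customer with service time $\nu$ at time $s<t$ increases $B(t)$ by $(\nu-I(t)+I(s))^+$.*

(ii) *For continuous $F$ and $G$, $\ |\mathbb EI_F(t)-\mathbb EI_G(t)|\le n\int_0^{t^+}|F(s)-G(s)|\,ds$.*

The Pollaczek–Khinchine formula [2] gives the mean stationary workload of the $M/GI/1$ queue with load $\rho<1$ as

$$w(\rho)=\frac{\rho\, m_2}{2(1-\rho)} .$$

**Lemma 2.** *Let the opponents use a distribution $F$ with density at most $\rho/n$, where $\rho<1$. For every $t$,*

$$\mathbb ER(t)\le\frac{\rho\,\mathbb E[\nu^2;\nu\le n]}{2(1-\rho)}+n\,\mathbb E[\nu;\nu>n], \tag{5}$$

*which is $o(n)$ for fixed $\rho$. If $m_2<\infty$, then also*

$$\mathbb ER(t)\le w(\rho)\qquad\text{and}\qquad\mathbb ER(t)\le n\big(F(t)-F(t-K)\big)+\eta(K), \tag{6}$$

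*where $\eta$ depends only on $\rho$ and the law of $\nu$, and $\eta(K)\to0$ as $K\to\infty$.*

Next, let $\hat X^n(p)=(S(p)-np)/\sqrt n$. Define $\hat X=\sigma W+W^0$ in the fixed model and $\hat X=\sqrt{m_2}\,W$ in the Poisson model. Put $v^2=\operatorname{Var}\hat X(1)$, which equals $\sigma^2$ and $m_2$ respectively.

**Proposition 1.** *If $m_2<\infty$, then $\hat X^n\Rightarrow\hat X$ and $\sup_n\mathbb E\|\hat X^n\|^2<\infty$. The processes can be coupled so that $\mathbb E\|\hat X^n-\hat X\|\to0$.*

**Remarks.** 1. This is standard. The convergence follows from Donsker's theorems and a random time change, as in [12, Section 2]; see [6]. For the moment bound, split $S(p)-np$ into $\sum_{i\le N}(\nu_i-1)\mathbf 1_{\{U_i\le p\}}$ and the centered counting process. Apply Doob's inequality to the first part, conditionally on the arrival times. Apply the Dvoretzky–Kiefer–Wolfowitz inequality to the second part, or Doob's inequality in the Poisson model. Skorokhod's representation and uniform integrability give the coupling.

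## 3 The Equilibrium

For a continuous function $q:[0,1]\to\mathcal T$, define

$$J_q(p)=np-\alpha q(p)+\mathbb E\sup_{r\le p}\,(q(r)-S(r))^+ .$$

If $q$ is strictly increasing, it is the quantile function of some $F$, and $J_q(p)=C_F(q(p))$. The map $q\mapsto J_q(p)$ is convex.

**Theorem 1 (Minimax Formula).** *There is exactly one symmetric equilibrium $F_n$. Its cost $c_n$ is positive, its support is a compact interval $[t_0,t_1]$ with $t_0=-c_n/\alpha$, and its density is at most $\alpha/n$. Moreover,*

$$c_n=\max_G\,\inf_{t\in\mathcal T}C_G(t)=\min_q\,\max_{0\le p\le1}J_q(p), \tag{7}$$

*where $G$ ranges over continuous distribution functions and $q$ over continuous maps from $[0,1]$ to $\mathcal T$. The extrema are attained at $F_n$ and at its quantile function $q_n$.*

*Proof.* **Existence.** For $c\ge0$, consider the equation

$$nF(t)=n\wedge\sup_{s\le t}\big(c+\alpha s-\mathbb EI_F(s)\big)^+,\qquad t\in\mathbb R. \tag{8}$$

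The right side is nondecreasing and $\alpha$-Lipschitz in $t$, and it does not depend on $F$ for $t\le0$. By Lemma 1(ii), Picard iteration and Gronwall's inequality, (8) has a unique solution $F^c$, which depends continuously on $c$, locally uniformly in $t$. Note that $F^0\equiv0$ and $F^n(0)=1$.

By (3) and (8), $C_{F^c}(t)\ge c$ wherever $F^c(t)<1$, and $C_{F^c}=c$ on the support of $dF^c$. That support is therefore contained in $[-c/\alpha,c/\beta]$. Let

$$c^*=\inf\{c\ge0:\ F^c(t)=1\text{ for some }t\in\mathcal T\}\le n .$$

For $c\le n$, the condition says that $F^c=1$ at the finite time $\min(T,n/\beta)$. So the infimum is attained, and $c^*>0$. For $c<c^*$ we have $C_{F^c}\ge c$ throughout $\mathcal T$. Letting $c\uparrow c^*$ shows that $F^{c^*}$ satisfies (4).

**Structure.** Let $F$ be any symmetric equilibrium, with cost $c$. By (4), $nF(t)\ge c+\alpha s-\mathbb EI_F(s)$ for $s\le t$ in $\mathcal T$. If $F(t)>0$, equality holds at the last support point $s\le t$. Hence $F=F^c$. This gives $c>0$, the left endpoint $t_0=-c/\alpha$ and the density bound.

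Suppose that $F$ is constant on $[a,b]$, where $a<b$, $a\in\operatorname{supp}F$ and $F(a)<1$. Let $\tilde F(t)=F(t\wedge a)$. The function $C_{\tilde F}$ is convex on $[a,\infty)$ and agrees with $C_F$ up to $b$, so it is at least $c$ everywhere. Thus $\tilde F$ also solves (8), which contradicts uniqueness. The support is therefore an interval $[t_0,t_1]$. The quantile function $q^*$ of $F$ is continuous, and $J_{q^*}\equiv c$.

**The maximum.** Given $G$, let $t$ be the first point of $[t_0,t_1]$ at which $G(t)\le F(t)$. Then $G\ge F$ on $(-\infty,t]$ and $G(t)=F(t)$. Hence $I_G(t)\le I_F(t)$, and $C_G(t)\le C_F(t)=c$. This proves the first equality in (7). All symmetric equilibria thus have the same cost, and by (8) they coincide.

**The minimum.** Suppose that $J_q(p)<c$ for all $p$. Since $J_q(0)\ge-\alpha q(0)$, we have $q(0)>q^*(0)$. If there were a first $p$ with $q(p)=q^*(p)$, we would have $J_q(p)\ge J_{q^*}(p)=c$. So $q>q^*$ on $[0,1]$. With $t=q(1)\in\mathcal T$, this gives

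$$J_q(1)\ge n-\alpha t+\mathbb E\max\{I_F(t_1),\,t-S(1)\}=C_F(t)\ge c,$$

a contradiction. ∎

**Remarks.** 1. By (7), the equilibrium minimizes the largest expected cost over the arrival times that are used. The formula resembles the Collatz–Wielandt formula for a Perron root. Every trial $G$ gives a lower bound on $c_n$, and every trial $q$ gives an upper bound.

2. Once $c_n$ is known, $F_n$ is obtained by solving (8) forward in time.

Let $c_n^{\rm diff}$ be the infimum of the convex program in (7) when $S(p)$ is replaced by the Gaussian process $np+\sqrt n\hat X(p)$.

**Corollary 1.** (i) *The cost $c_n$ is nondecreasing in the service time distribution with respect to the convex order.*

(ii) *If $m_2<\infty$, then $\sup_{\alpha,T}|c_n-c_n^{\rm diff}|=o(\sqrt n)$.*

*Proof.* Given $N$ and the $U_i$, the supremum in $J_q(p)$ is a convex function of the service times, which proves (i). Replacing $S$ changes $J_q(p)$ by at most $\sqrt n\,\mathbb E\|\hat X^n-\hat X\|$, for every $q$, $p$, $\alpha$ and $T$. Proposition 1 gives (ii). ∎

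We now drop the assumption of symmetry.

**Theorem 2 (Uniqueness).** *In the fixed model, the game has a Nash equilibrium other than the symmetric one if and only if*

(a) *$\beta=0$ and $T\ge nd$, or*

(b) *there are two players, $\nu\equiv1$, and $T\ge1$.*

The proof is in the Appendix.

**Remarks.** 1. In case (a), the customers can arrive at $0,d,\dots,nd$ and nobody waits. An equilibrium for case (b) is given in Section 7.2.

2. The concert game with three or more players thus has a unique equilibrium for every service time distribution. In the two exceptional cases, the results below refer to the symmetric equilibrium.

## 4 Fluid Approximations

Consider a single customer who knows that all her opponents will be ahead of her and that the server will not idle while serving them. Her expected cost is

$$H(t)=\mathbb E\max\{S(1),t\}-\alpha t=\mathbb E(S(1)-t)^++\beta t .$$

Minimizing $H$ is a newsvendor problem. For $\beta>0$, let $H_n^*=\min_{t\in\mathcal T}H(t)$. If $T=\infty$, the minimum is attained at an $\alpha$-quantile $t^*$ of the total work $S(1)$. In that case $H_n^*/\beta$ is the conditional value at risk of $S(1)$ [16].

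**Theorem 3 (Newsvendor Law).** *Let $\beta>0$.*

(i) *For every $n$ and $T$,*

$$0\le c_n-H_n^*\le\frac{\alpha m_2}{2\beta}.$$

*The difference is also bounded by the right side of (5) with $\rho=\alpha$.*

(ii) *If $T=\infty$, $\alpha$ is fixed, $m_2<\infty$ and $v>0$, then $c_n-H_n^*\to0$ as $n\to\infty$.*

*Proof.* (i) All opponents arrive by time $t_1$, so (1) gives

$$c_n=C_{F_n}(t_1)\ge H(t_1)\ge H_n^* . \tag{9}$$

On the other hand, for every $t\in\mathcal T$,

$$c_n\le C_{F_n}(t)\le\mathbb E\max\{S(F_n(t)),t\}-\alpha t+\mathbb ER(t)\le H(t)+\mathbb ER(t). \tag{10}$$

The density of $F_n$ is at most $\alpha/n$, so Lemma 2 applies with $\rho=\alpha$.

(ii) We look for a time near $t^*$ at which $\mathbb ER(t)$ is small. Fix $\ell>0$. By the central limit theorem, the slope $\mathbb P(S(1)\le t)-\alpha$ of $H$ tends to zero uniformly on $[t^*-\ell,t^*]$. Hence $H=H_n^*+o(1)$ uniformly on this interval.

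Fix $\Lambda>w(\alpha)/\beta$, independently of $\ell$. We claim that for all large $n$,

$$n\big(1-F_n(t^*-\ell)\big)<\Lambda . \tag{11}$$

Put $t=t^*-\ell$ and $p=1-\Lambda/n$. Then

$$\mathbb E\max\{S(1),t\}-\mathbb E\max\{S(p),t\}\ \ge\ \mathbb E\big[(S(1)-S(p))\mathbf 1_{\{S(p)\ge t\}}\big]=\Lambda\,\mathbb P(S'(p)\ge t).$$

Here $S'$ is built from $n-1$ opponents in the fixed model, and $S'=S$ in the Poisson model. Since $\mathbb E|S(1)-S'(p)|\le\Lambda+1$, the last probability tends to $\beta$. If (11) fails, then $F_n(t)\le p$, and (10) gives

$$c_n\le H_n^*-\beta\Lambda+w(\alpha)+o(1).$$

For large $n$ this contradicts (9), so the claim holds.

Now take $\ell=kK$ with $k$ an integer. By (11), some interval $[t-K,t]\subset[t^*-\ell,t^*]$ has $n(F_n(t)-F_n(t-K))\le\Lambda/k$. Using this $t$ in (10) and (6) gives

$$\limsup_n\,(c_n-H_n^*)\le\Lambda/k+\eta(K).$$

Let $k,K\to\infty$. ∎

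The fluid equilibrium of the concert game [13] is the uniform distribution $\bar F_n$ on $[-\beta n/\alpha,\,n]$, and its cost is $\beta n$.

**Corollary 2 (Fluid Limit).** *Let $T=\infty$ and fix $\alpha\in(0,1)$. For every service time distribution with finite mean, $c_n/n\to\beta$ and $d_{TV}(F_n,\bar F_n)\to0$.*

*Proof.* Truncating the service times shows that $\sup_p\mathbb E|S(p)-np|=o(n)$. By Jensen's inequality, $\beta n\le H_n^*\le H(n)=\beta n+o(n)$. Theorem 3(i) then gives $c_n/n\to\beta$.

The density of $F_n$ never exceeds $\alpha/n$, which is the density of $\bar F_n$. So the total variation distance is the mass of $F_n$ outside the support of $\bar F_n$. By (8),

$$d_{TV}(F_n,\bar F_n)=\frac{c_n-\beta n}{n}+1-F_n(n). \tag{12}$$

At $t=(1-\varepsilon)n$, (10) gives $\beta\le\max\{F_n(t),1-\varepsilon\}-\alpha(1-\varepsilon)+o(1)$. Hence $F_n(n)\ge F_n(t)\ge1-\alpha\varepsilon-o(1)$, for every $\varepsilon>0$. ∎

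## 5 Diffusion Approximations

In this section $m_2<\infty$.

### 5.1 The Concert Game

Let $T=\infty$, fix $\alpha\in(0,1)$, and assume $v>0$. Put

$$z=\Phi^{-1}(\alpha),\qquad\kappa=v\varphi(z),\qquad g(x,h)=\mathbb E\max\{x,\,v\xi-h\}.$$

The function $x\mapsto g(x,0)-\alpha x$ has minimum value $\kappa$, attained only at $vz$. Also $\kappa>\beta vz$. So for $x<vz$, the function $g(x,\cdot)$ decreases strictly from a value above $\kappa+\alpha x$ to the limit $x<\kappa+\alpha x$. Define $h(x)>0$ by

$$g(x,h(x))=\kappa+\alpha x\qquad(x<vz),$$

and set $h(x)=0$ for $x\ge vz$. The function $h$ is continuous.

**Theorem 4 (Diffusion Correction).** *As $n\to\infty$,*

$$\frac{c_n-\beta n}{\sqrt n}\to\kappa,\qquad\frac{t_1-n}{\sqrt n}\to vz,\qquad\sqrt n\,\big(1-F_n(n+x\sqrt n)\big)\to h(x)\quad(x\in\mathbb R).$$

*Consequently, $\sqrt n\,d_{TV}(F_n,\bar F_n)\to\kappa+h(0)$.*

*Proof.* For $0\le h\le\sqrt n$, let

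$$g_n(x,h)=\mathbb E\max\{x,\ \hat X^n(1-h/\sqrt n)-h\}.$$

This is nonincreasing in $h$ because $S$ is nondecreasing. It converges pointwise to $g$ by Proposition 1.

The convex functions $(H(n+x\sqrt n)-\beta n)/\sqrt n=g_n(x,0)-\alpha x$ converge to a function with the unique minimizer $vz$. Their minima therefore converge to $\kappa$, and Theorem 3(i) gives the first limit. By (9), $(t_1-n)/\sqrt n$ is an asymptotic minimizer, which gives the second.

Let $h_n(x)=\sqrt n(1-F_n(n+x\sqrt n))$. If $x>vz$, then $h_n(x)=0$ for large $n$. If $x<vz$, then $n+x\sqrt n\in[t_0,t_1]$ for large $n$. By (1) and (6),

$$c_n=\beta n+\sqrt n\,\big(g_n(x,h_n(x))-\alpha x\big)+O(1).$$

So $g_n(x,h_n(x))\to\kappa+\alpha x$. Since $g_n(x,\cdot)$ is monotone and $g(x,\cdot)$ is strictly monotone, $h_n(x)\to h(x)$. The case $x=vz$ follows by monotonicity in $x$. The last assertion follows from (12). ∎

**Remarks.** 1. The fluid model underestimates every customer's cost by $\kappa\sqrt n$ to leading order. The customers who arrive in the last $O(\sqrt n)$ units of time face an uncertain amount of work ahead of them. Indifference passes the cost of this uncertainty to everyone, and the queue starts forming earlier by about $\kappa\sqrt n/\alpha$.

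2. A planner who calls each customer in when the server becomes free achieves a mean cost of $\beta n/2$ in the fixed model. Against this benchmark, the price of anarchy is $2+2\kappa/(\beta\sqrt n)+o(n^{-1/2})$. This refines the limit $2$ obtained in [15] for exponential service.

### 5.2 The Diffusion Field Game

We now let the parameters depend on $n$, with

$$\sqrt n\,\beta_n\to\theta\in[0,\infty),\qquad\frac{T_n-n}{\sqrt n}\to b\in\mathbb R. \tag{13}$$

This includes the Glazer–Hassin game at critical load. Define

$$y_n(p)=\frac{q_n(p)-np}{\sqrt n},\qquad L_n(p)=\sup_{r\le p}\,(y_n(r)-\hat X^n(r))^+,\qquad\hat Z^n=\hat X^n-y_n+L_n .$$

Thus $y_n$ is the centered quantile function of the equilibrium. Except at arrival epochs, $\hat Z^n(p)=Z(q_n(p))/\sqrt n$ is the scaled waiting time at quantile $p$.

**Theorem 5 (Diffusion Limit).** *There is exactly one pair $(\hat c,y)$, with $\hat c>0$ and $y\in C[0,1]$, such that*

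$$y(p)=-\hat c+\theta p+\mathbb EL(p),\qquad L(p)=\sup_{r\le p}\,(y(r)-\hat X(r))^+,\qquad y(0)=-\hat c,\quad y(1)=b. \tag{14}$$

*Under (13), $t_1=T_n$ for all large $n$, and*

$$\frac{c_n}{\sqrt n}\to\hat c,\qquad\|y_n-y\|\to0,\qquad\hat Z^n\Rightarrow\hat Z,$$

*where $\hat Z$ is the reflected process*

$$\hat Z(p)=\hat c-\theta p+\hat X(p)+L(p)-\mathbb EL(p). \tag{15}$$

*Proof.* The indifference condition $J_{q_n}\equiv c_n$ reads

$$\mathbb E\hat Z^n(p)=\mathbb EL_n(p)-y_n(p)=\frac{c_n-\beta_nq_n(p)}{\sqrt n}. \tag{16}$$

**Bounds.** Insert the trial function $q(p)=np+T_n-n$ in (7). This gives

$$c_n\le\beta_nn-\alpha_n(T_n-n)+\mathbb E\sup_{r\le 1}\,(T_n-n-\sqrt n\hat X^n(r))^+=O(\sqrt n). \tag{17}$$

The density of $F_n$ is at most $1/n$, so $y_n$ is nondecreasing. Its endpoints satisfy $y_n(0)=-c_n/(\alpha_n\sqrt n)$ and $y_n(1)\le b+o(1)$. Hence $\|y_n\|\le K$ for some constant $K$, and $\beta_nq_n(p)/\sqrt n\to\theta p$ uniformly in $p$.

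By (16), $\mathbb E\hat Z^n(p)$ is nonincreasing in $p$. Therefore

$$\mathbb E\hat Z^n(p)\ge\mathbb E\hat Z^n(1)\ge\mathbb E\big(\hat X^n(1)-\hat X^n(\tfrac12)-2K\big)^+ .$$

The right side has a positive limit, since $\hat X(1)-\hat X(\frac12)$ is a nondegenerate Gaussian variable even if $\sigma=0$. Also $0\le\hat Z^n(p)\le2\|\hat X^n\|+2K$, which is bounded in $L^2$. By the Paley–Zygmund inequality, there is $\delta>0$ such that

$$\mathbb P(\hat Z^n(p)\ge\delta)\ge\delta\qquad\text{for all }p\text{ and all large }n. \tag{18}$$

**The last arrival.** Suppose $t_1<T_n$. By (2), the right derivative of $C_{F_n}$ at $t_1$ is $\mathbb P(Z(t_1)=0)-\alpha_n$. By (4), it is nonnegative. Since $\alpha_n\to1$, this contradicts (18) for large $n$. So $t_1=T_n$, and $y_n(1)\to b$.

**Compactness.** Let $p<p'$ and $\Delta=y_n(p')-y_n(p)\ge0$. Let $\omega_n$ be the modulus of continuity of $\hat X^n$. Since $y_n$ is nondecreasing, the reflection formula gives

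$$\hat Z^n(p')\le(\hat Z^n(p)-\Delta)^++\omega_n(p'-p).$$

Taking expectations and using (16) and (18), we obtain

$$\delta\min(\delta,\Delta)\le\mathbb E\min(\hat Z^n(p),\Delta)\le\frac{\beta_n(q_n(p')-q_n(p))}{\sqrt n}+\mathbb E\,\omega_n(p'-p).$$

By Proposition 1, the right side tends to zero uniformly as $n\to\infty$ and then $p'-p\to0$. So $(y_n)$ is relatively compact in $C[0,1]$.

Take a subsequence along which $y_n\to y$ uniformly. Then $c_n/\sqrt n\to\hat c:=-y(0)$, and $\hat c>0$ by (18) at $p=0$. Under the coupling of Proposition 1, $\mathbb E\|L_n-L\|\to0$. Passing to the limit in (16) gives (14), and $\hat Z^n\Rightarrow\hat X-y+L$, which is (15). Since (13) can be arranged for any $\theta$ and $b$, this also proves existence.

**Uniqueness.** Let $(\hat c_1,y_1)$ and $(\hat c_2,y_2)$ solve (14), with regulators $L^{(1)}$ and $L^{(2)}$. Let $m=\max(y_1-y_2)$ be attained at $p$. We have $m\ge0$ because $y_1(1)=y_2(1)$. Since $L^{(1)}(p)-L^{(2)}(p)\le m\mathbf 1_{\{L^{(1)}(p)>0\}}$, equation (14) gives

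$$m\le\hat c_2-\hat c_1+m\,\mathbb P(L^{(1)}(p)>0). \tag{19}$$

Hence $\hat c_1\le\hat c_2$, and by symmetry $\hat c_1=\hat c_2$.

If $m>0$, then $p<1$. The law of $\hat X$ on $[0,p]$ has full support among continuous paths starting at $0$, and $y_1(0)<0$. So $\hat X\ge y_1$ on $[0,p]$ with positive probability. On that event $L^{(1)}(p)=0$, which contradicts (19). Thus $y_1\le y_2$, and by symmetry $y_1=y_2$.

All subsequential limits therefore coincide, and the whole sequence converges. ∎

**Remarks.** 1. Equation (14) is the equilibrium condition of a game played against the diffusion $\hat X$. The population chooses the deterministic schedule $y$, and the cost $\mathbb E\hat Z(p)+\theta p$ must be the same at every quantile. In (15), customers delay their arrivals by the *expected* idleness, while the queue is reflected by the *realized* idleness.

2. In the Poisson model with $\theta=0$, put $\ell=\mathbb EL$. Integrating the tail of $L(p)$ gives

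$$\ell(p)=\int_{\hat c}^\infty\mathbb P\Big(\min_{r\le p}\{x+\sqrt{m_2}\,W(r)-\ell(r)\}<0\Big)\,dx,\qquad\ell(1)=\hat c+b .$$

This is the probabilistic form of the supercooled Stefan problem [8], with initial density $\mathbf 1_{[\hat c,\infty)}$. The connection between (15) and that problem is known from [3]. By Theorem 5, the critical Glazer–Hassin equilibrium is asymptotically described by the free boundary $\ell$.

## 6 Operating Regimes

Let $\beta=0$, so that $c_n$ is the expected waiting time. Put $\rho_n=n/T_n$ and $b_n=(T_n-n)/\sqrt n$.

**Theorem 6 (Equilibrium Waiting Time).** *Let $\beta=0$, $m_2<\infty$ and $T_n=O(n)$.*

(i) *Overloaded regime. If $b_n\to-\infty$, then $c_n=n-T_n+o(\sqrt n)$.*

(ii) *Critically loaded regime. If $b_n\to b\in\mathbb R$, then $c_n/\sqrt n\to\hat c$, where $\hat c$ is given by (14) with $\theta=0$.*

(iii) *Underloaded regime. We have $c_n\le w(\rho_n)$ whenever $\rho_n<1$. If $b_n\to\infty$, then $c_n/w(\rho_n)\to1$.*

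*Proof.* (i) We have $c_n\ge H(t_1)\ge n-T_n$, as in (9). The inequality in (17) gives $c_n\le n-T_n+\sqrt n\,\mathbb E(b_n+\|\hat X^n\|)^+$, and the expectation tends to zero.

(ii) This is a case of Theorem 5.

(iii) Take $q(p)=T_np$ in (7). Nobody arrives before the opening, so $Z=R$ on $[0,T_n]$. Lemma 2 then gives $c_n\le w(\rho_n)$. The matching lower bound is proved in the Appendix. ∎

**Remarks.** 1. The bound in (iii) holds for every $n$. Strategic customers, including those who queue before the opening, never wait longer on average than the customers of a stationary $M/GI/1$ queue with the same load.

## 7 Examples

Throughout this section we consider the concert game with a fixed population.

### 7.1 Exponential Service Times

Here $S(1)$ has a gamma distribution with shape $n$. With $t^*$ its $\alpha$-quantile, Theorem 3 gives

$$c_n=\beta n+\frac{(t^*)^ne^{-t^*}}{(n-1)!}+o(1).$$

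For $\alpha=\beta=\frac12$ we have $t^*=n+O(1)$. Stirling's formula and Theorem 4 yield

$$c_n=\frac n2+\sqrt{\frac n{2\pi}}+o(1),\qquad d_{TV}(F_n,\bar F_n)\sim\frac1{\sqrt{2\pi n}} .$$

The newsvendor value is already close with two players. In that case $\mathbb P(Z(t)>0)=\mathbb EZ(t)=c_1-\beta t$ on $[0,t_1]$. The equilibrium density there is $c_1-\beta-\beta t$, and it vanishes at $t_1$. Requiring total mass one gives $c_1=\sqrt{1-\alpha^2}$. For $\alpha=\frac12$ this is $0.866$, against $H_1^*=0.847$ and a fluid cost of $0.5$.

### 7.2 Deterministic Service Times

If $\nu\equiv1$, then $H_n^*=\beta n$, and Theorem 3(i) gives $0\le c_n-\beta n\le\alpha/(2\beta)$. The fluid cost is accurate to within a constant.

For two players there is also an asymmetric equilibrium. Both players use density $\alpha$ on $[-\beta/\alpha,0]$. The first puts the remaining mass $\alpha$ at time $0$, and the second puts it at time $1$. Each pays $\beta$ on $[-\beta/\alpha,0)$, and more at earlier times. On $[0,1)$ the first player pays $\beta+\alpha t-\alpha t=\beta$. The second pays $\beta+\alpha/2$ at time $0$, and $1-\alpha t\ge\beta$ on $(0,1]$, with equality at $t=1$. From time $1$ on, every cost is at least $\beta t\ge\beta$. This profile is an equilibrium for every $T\ge1$, which establishes case (b) of Theorem 2.

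### 7.3 Heavy-Tailed Service Times

Suppose that $\mathbb P(\nu>x)\sim Cx^{-a}$ with $1<a<2$. Then $(S(1)-n)/n^{1/a}$ is uniformly integrable and converges weakly to a centered stable variable $\zeta$. By Theorem 3(i), $c_n-H_n^*=O(n^{2-a})$, and $2-a<1/a$. Therefore

$$c_n=\beta n+n^{1/a}\min_x\{\mathbb E(\zeta-x)^++\beta x\}+o(n^{1/a}).$$

## 8 Conclusions and Future Work

The fluid equilibrium of the concert queueing game approximates the finite game for every service time distribution with finite mean. At the next order there are two kinds of behavior. With a fixed tardiness cost, the randomness of the queue enters the cost only through the total work, and the correction is explicit. At critical load the whole path of the noise matters, and the equilibrium converges to the solution of (14).

We have not treated observable queues, which are also raised in [12]. The term $\kappa\sqrt n$ comes from uncertainty about the total work, so it is natural to ask how much of it survives when customers can watch the queue. Another direction is to extend the results to several servers and to tandem networks. The comparison arguments in Theorem 1 rely mainly on the fact that delaying an arrival cannot make a later customer's service start sooner, and these systems share that property.

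## Appendix

### Proof of Lemma 1

(i) The new customer raises $A(r)$ by $\nu$ for $r>s$. The new idle time is therefore $\max\{I(s),I(t)-\nu\}$. So $B(t)$ increases by $\nu+\max\{I(s)-I(t),-\nu\}$, as claimed.

(ii) Move one arrival from $s$ to a later time $s'\le\infty$, and let $A'$ be the new input. It is no larger than $A$, and differs from it only on $(s,s']$. For $r\in(s,s']\cap[0,t]$ we have $r-A'(r)\le I(t)+(r-s^+)$. Thus $I(t)$ changes by at most the length of $[s,s']\cap[0,t]$.

Now move the opponents one at a time from $F^{-1}(U_i)$ to $G^{-1}(U_i)$. For each opponent, the expected length is $\int_0^{t^+}|F-G|$. ∎

### Proof of Lemma 2

We first reduce to the Poisson model. Write $R(t)=\sup_{r\le t}f(r)$, where $f(r)$ is the work arriving in $[r,t)$ minus $t-r$. Two additional customers add nonincreasing functions $e_1$ and $e_2$ to $f$. For any $r_1$ and $r_2$,

$$(f+e_1)(r_1)+(f+e_2)(r_2)\le(f+e_1+e_2)(r_1\wedge r_2)+f(r_1\vee r_2).$$

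Taking suprema and expectations shows that $\mathbb ER(t)$ is a convex function of the number of opponents. By Jensen's inequality, it suffices to treat the Poisson model.

In that model the arrivals are a thinning of a Poisson stream of rate $\rho$. Let $Y(u)$ be the work that this stream brings in $[t-u,t)$. Then $R(t)\le\sup_{u\ge0}(Y(u)-u)$, and the right side has mean $w(\rho)$. Also

$$R(t)\le A(t)-A(t-K)+\sup_{u\ge K}\,(Y(u)-u)^+ .$$

Let $\eta(K)$ be the mean of the last term. If $m_2<\infty$, it tends to zero by the strong law and dominated convergence. This proves (6).

For (5), delete the customers whose service times exceed $n$. This reduces $R(t)$ by at most their total work. Then apply the Pollaczek–Khinchine formula to the remaining stream. ∎

### Proof of Theorem 2

Asymmetric equilibria in cases (a) and (b) were given above. For the converse, let $(F^{(i)})_{i=0}^n$ be any equilibrium. A subscript $i$ on $B$ or $I$ means that player $i$ is left out, and a subscript $ij$ means that both $i$ and $j$ are left out. Put

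$$C_i(t)=\mathbb EB_i(t)-\alpha t=\sum_{k\ne i}F^{(k)}(t-)-\alpha t+\mathbb EI_i(t).$$

The actual cost of player $i$ at $t$ is $C_i(t)$ plus half the total mass that the opponents place at $t$. The function $C_i$ is left continuous and jumps only upward, so it is lower semicontinuous. Three consequences follow. Player $i$'s equilibrium cost is $c^{(i)}=\inf_{\mathcal T}C_i$. No two players have an atom at the same time. And $C_i=c^{(i)}$ on $\operatorname{supp}F^{(i)}$, which is compact.

By Lemma 1(i),

$$C_j(t)-C_i(t)=\int_{(-\infty,t)}k_{ij}(s,t)\,d(F^{(i)}-F^{(j)})(s),\qquad k_{ij}(s,t)=\mathbb E\big(\nu-I_{ij}(t)+I_{ij}(s)\big)^+ . \tag{20}$$

The kernel is nonnegative and 1-Lipschitz in $s$, and $k_{ij}(t,t)=1$. At $t=\min\operatorname{supp}F^{(j)}$, (20) gives $c^{(j)}=C_j(t)\ge C_i(t)\ge c^{(i)}$. So all players have the same cost $c$.

Let $P$ be a set of players whose strategies are not all equal. Let $a$ be the infimum of the times at which their distribution functions differ. These players have the same positive mass in $[a,\infty)$.

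**Step 1.** *Some $j\in P$ has no mass in $[a,a+\varepsilon)$, for some $\varepsilon>0$.*

Suppose first that some $i\in P$ has an atom at $a$. Then any other $j\in P$ has no atom there, and $C_j(a+)>c$. This $j$ has the required property.

Otherwise, choose $i,j\in P$ such that $D(t)=F^{(i)}(t-)-F^{(j)}(t-)$ is not identically zero on any right neighborhood of $a$. Let $m(t)=\sup_{[a,t]}|D|$, which is positive for $t>a$. Integrating (20) by parts gives

$$|C_j(t)-C_i(t)-D(t)|\le\tfrac12m(t),\qquad a\le t\le a+\tfrac12 .$$

In this range, $D(t)\le m(t)/2$ on $\operatorname{supp}F^{(j)}$ and $-D(t)\le m(t)/2$ on $\operatorname{supp}F^{(i)}$.

Suppose that both supports accumulate at $a$ from the right. Choose $a<t'\le t''<a+\frac12$ such that $t'\in\operatorname{supp}F^{(i)}$ and $t''$ is the first point of $\operatorname{supp}F^{(j)}$ at or after $t'$. From any $s\in[a,t'']$, the function $D$ is nondecreasing up to the next point of $\operatorname{supp}F^{(j)}$. Hence $D\le m(t'')/2$ on $[a,t'']$. In the same way, $-D\le m(t'')/2$ on $[a,t']$. The latter bound extends to $[t',t'']$, where $D$ is nondecreasing.

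Thus $m(t'')\le m(t'')/2$, a contradiction. One of the two players therefore has no mass just after $a$, and neither has an atom at $a$. This proves Step 1.

Let $b>a$ be the first point of the support of $F^{(j)}$ restricted to $[a,\infty)$.

**Step 2.** *Suppose that no player outside $P$ has mass in $[a,b)$. Then $c=\beta b$. Moreover, there are $i\in P\setminus\{j\}$ and $a'\in[a,b)\cap\operatorname{supp}F^{(i)}$ such that nobody has mass in $(a',b)$ and $B_{ij}(a')=a'$ almost surely. If $\beta>0$, then $b=a'+d$, and $B_i(a')$ equals $a'$ with probability $\alpha$ and $b$ with probability $\beta$.*

For every $i\in P\setminus\{j\}$, (20) gives

$$0\ge C_j(b)-C_i(b)=\int_{[a,b)}k_{ij}(s,b)\,dF^{(i)}(s)\ge0 .$$

So $C_i(b)=c$, and $k_{ij}(s,b)=0$ for every $s$ in the support of $F^{(i)}$ restricted to $[a,b)$. For such $s$,

$$I_{ij}(b)-I_{ij}(s)\ge d\quad\text{almost surely}, \tag{21}$$

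and in particular $s\le b-d$.

By the definition of $a$, some player in $P$ has mass in $[a,b)$. Let $a'\le b-d$ be the largest point of these restricted supports, and let $i$ be a player to whose restricted support it belongs. If someone has an atom at $a'$, let $i$ be that player. Then no opponent of $i$ arrives in $[a',b)$.

Put $Y=B_i(a')\ge a'$. By (2), $C_i(t)=\mathbb E\max\{Y,t\}-\alpha t$ on $[a',b]$. This function is convex, is at least $c$, and equals $c$ at both ends. So it is constant, which means that

$$\mathbb P(Y=a')=\alpha,\qquad\mathbb P(a'<Y<b)=0. \tag{22}$$

Put $Y'=B_{ij}(a')$. By (2) and (21), $(b-Y')^+=I_{ij}(b)-I_{ij}(a')\ge d$, so $Y'<b$. With positive probability, and independently of $Y'$, player $j$ arrives at or after $b$. On that event $Y=Y'$. Hence (22) forces $Y'=a'$ almost surely.

By Lemma 1(i), $Y\le a'+d\le b$. Therefore $c=C_i(b)=\beta b$. If $\beta>0$, then (22) gives $\mathbb P(Y=b)=\beta$ and $b=a'+d$. This proves Step 2.

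**Step 3.** Suppose that the equilibrium is not symmetric. Apply Steps 1 and 2 with $P$ the set of all players.

If $\beta=0$, then $c=0$, so almost surely nobody waits. Arrival times are independent of service times. They must therefore lie in $[0,T]$ and be at least $d$ apart. Hence $T\ge nd$, which is case (a).

Now let $\beta>0$. Arriving after $b$ costs more than $\beta b=c$, so nobody does. Player $j$ must then have an atom at $b$, and the other players have no mass after $a'$.

Suppose that these other players do not all use the same strategy. Apply Step 1 to them, obtaining times $a_2$ and $b_2$ with $a\le a_2<b_2\le a'$. Player $j$ has no mass in $[a_2,b_2)$, so Step 2 gives $c=\beta b_2<\beta b$. This is a contradiction. Thus every player other than $j$ uses $F^{(i)}$.

If $n\ge2$, a third player has $a'$ in her support, and has no mass at or after $a'$ because atoms are not shared. She arrives in $(a'-\varepsilon,a')$ with positive probability for every $\varepsilon>0$. This contradicts $B_{ij}(a')=a'$. Hence $n=1$.

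Then $Y=\max\{a',\tau_j^++\nu_j\}$ on $\{\tau_j<a'\}$, and $Y=a'$ otherwise. This can equal $a'+d$ with positive probability only if $a'=0$. So $Y=\nu_j\mathbf 1_{\{\tau_j<0\}}$ takes only the values $0$ and $d$. It follows that $\nu\equiv d=1$ and $T\ge b=1$, which is case (b). ∎

### Proof of the lower bound in Theorem 6(iii)

Write $\rho=\rho_n$, $T=T_n$ and $\varepsilon=1-\rho$. By assumption, $\rho$ is bounded away from zero and $n\varepsilon^2\to\infty$. Fix $K\ge m_2$ and put $a=K/\varepsilon$. Let $G$ be uniform on $[-a,T]$, and let $\rho'=n/(T+a)$. Since $a/(T-n)\to0$, we have $\rho'/\rho\to1$ and $(1-\rho')/\varepsilon\to1$.

By (7), it suffices to bound $C_G$ from below on $\mathcal T$. For $t\le0$ and large $n$,

$$C_G(t)=-t+\rho'(t+a)^+\ge\rho'a\ge w(\rho).$$

Now let $0\le t\le T$, and choose $D=D_n$ with $\varepsilon^{-2}\ll D\ll n$. Let $Z^D(t)\le Z(t)$ be the waiting time after the arrivals before $t-D$ are deleted. The $\mathrm{Binomial}(n,p)$ and $\mathrm{Poisson}(np)$ laws are within $p$ of each other in total variation [4]. So the values of $\mathbb E\min(Z^D(t),a)$ in the two population models differ by at most $aD/n$. We may therefore work in the Poisson model.

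Extend the input to the left of $-a$ at rate $\rho'$, and let $Y(u)$ be the work in $[t-u,t)$. Put $M_u=\sup_{0\le s\le u}(Y(s)-s)$ and $M=M_\infty$, so that $\mathbb EM=w(\rho')$.

If $D\le t+a$, then $Z^D(t)\ge M_D$. If $D>t+a$, then

$$Z^D(t)=\max\{M_{t+a},\,Y(t+a)-t\},\qquad M=\max\{M_{t+a},\,Y(t+a)-t+M'-a\},$$

where $M'$ has the same law as $M$. In this case $Z^D(t)\ge M-(M'-a)^+$. In both cases, and in both models,

$$C_G(t)\ge w(\rho')-2\,\mathbb E(M-a)^+-a\,\mathbb P(M_D\ne M)-aD/n. \tag{23}$$

Doob's inequality for the reversed martingale $Y(u)/u$ gives

$$\mathbb P(M_D\ne M)\le\mathbb P\Big(\sup_{u\ge D}Y(u)/u>1\Big)\le\frac{m_2}{D(1-\rho')^2}\to0 .$$

By the Pollaczek–Khinchine representation [2], $M$ is a sum of $\Gamma$ i.i.d. variables. Their law does not depend on $n$ and has mean $m_2/2$, and $\Gamma$ is an independent geometric variable with mean $\rho'/(1-\rho')$. Sample averages of integrable i.i.d. variables are uniformly integrable, and $\varepsilon\Gamma$ is bounded in $L^2$. Hence $\chi(K)=\limsup_n\mathbb E(\varepsilon M-K)^+$ tends to zero as $K\to\infty$.

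Multiplying (23) by $\varepsilon$ gives $\varepsilon c_n\ge\varepsilon w(\rho)-2\chi(K)-o(1)$. Since $\varepsilon w(\rho)=\rho m_2/2$ is bounded away from zero, letting $K\to\infty$ completes the proof. ∎
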